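# Lagrange's theorem fails for finite Bol loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite Bol loop with a subloop whose order does not divide the order of the loop. This answers a problem of Foguel, Kinyon and Phillips in the negative. The same loop has no Sylow 2-subloop. The construction glues the simple Moufang loop of order 120 to a Bol loop of exponent two and order 96.

## 1. Introduction

A (left) *Bol loop* is a loop satisfying $x(y(xz))=(x(yx))z$. Groups, Moufang loops and Bruck loops are Bol loops. A finite loop has the *Lagrange property* if the order of every subloop divides the order of the loop.

Foguel, Kinyon and Phillips asked whether every finite Bol loop has this property [7, Problem 6.5]; see also [6, 16]. The best previous results are all positive.

* The order of every element of a finite Bol loop divides the order of the loop (see [7, Proposition 6.1]).
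* Bruck and Moufang loops of odd order have the Lagrange property (Glauberman [10]). So do all Bol loops of odd order (Foguel, Kinyon and Phillips [7, Theorem 6.4]).
* All finite Moufang loops have it (Grishkov and Zavarnitsine [12]; Gagola and Hall [9]).
* All finite Bruck loops have it (Baumeister and Stein [3]).
* Kinyon, Pula and Vojtěchovský [16] proved divisibility for certain specific subloops of an arbitrary finite Bol loop.

Finite Moufang loops and finite Bruck loops also have Sylow 2-subloops [13, 3].

We show that neither the Lagrange theorem nor this Sylow theorem extends to Bol loops. Write $[n]_2$ for the largest power of 2 dividing $n$.

**Theorem A.** *There is a finite Bol loop $Q$ with a subloop $Q_0$ such that*
$$\frac{|Q|}{|Q_0|}=\frac{2^{845}\cdot 96^{m}}{5}$$
*for a positive integer $m$. In particular, $|Q_0|$ does not divide $|Q|$.*

**Theorem B.** *The loop $Q$ has no subloop of order $[\,|Q|\,]_2$.*

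Chein, Kinyon, Rajah and Vojtěchovský [4, Corollary 2] proved that if all finite simple loops in a variety have the Lagrange property, then so do all finite loops in that variety. Theorem A therefore gives:

**Corollary.** *There is a finite simple Bol loop without the Lagrange property.*

### The method

The method has a parallel in an idea of Kinyon, Kunen and Phillips [15]. By conjugating translations with the inversion map $J$, they placed Moufang loops and Steiner loops in one class, in which the maps $P_x=L_xR_x$ obey the sandwich law $P_xP_yP_x=P_{xyx}$. Steiner loops belong to this class for a degenerate reason: they have exponent two, so $J=1$.

We use the Bol identity, a one-sided analogue of this law, although no theorem of [15] is needed. Once an involution inverting the left translations is adjoined, the law $L_xL_yL_x=L_{x(yx)}$ says that a certain set of involutions is closed under conjugation. In exponent two the adjoined involution is central, so it can be removed and replaced by an involution from another loop. This lets us glue a Moufang loop to a loop of exponent two, where [15] combines the two kinds by direct products.

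Section 2 translates sets of involutions into Bol loops. Section 3 proves a general gluing lemma. Sections 4–6 construct the example.

## 2. Bol loops from reflections

All sets and groups are finite, and groups act on the left. The stabilizer of $z$ in $\Gamma$ is $\Gamma_z$.

A *signed group* is a group $\Gamma$ with a homomorphism $\operatorname{sgn}:\Gamma\to\{\pm1\}$. A *reflection* is an involution of sign $-1$.

A *two-sided $\Gamma$-set* is a $\Gamma$-set $X=X^+\sqcup X^-$ with $|X^+|=|X^-|>0$ and $gX^\varepsilon=X^{\operatorname{sgn}(g)\varepsilon}$ for all $g$. For $S\subseteq X$ put $S^\pm=S\cap X^\pm$ and
$$P(S)=\{\{x,y\}:x\in S^+,\ y\in S^-\}.$$
A reflection fixes $\{x,y\}\in P(X)$ if and only if it maps $x$ to $y$.

A set $K$ of reflections is *exact* on a $\Gamma$-set $Z$ if $K$ is closed under conjugation by $\Gamma$ and every point of $Z$ is fixed by exactly one element of $K$.

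Parts (a) and (b) of the next lemma are a form of the standard description of Bol loops by transversals or by Bol reflections [1, 8].

**Lemma 1.** *Let $K$ be exact on $P(X)$. Choose $o\in X^+$ and $o'\in X^-$. For $x\in X^+$ let $\kappa_x\in K$ be the element interchanging $x$ and $o'$. Put $\tau=\kappa_o$ and*
$$x\cdot y=\kappa_x\tau y\qquad(x,y\in X^+).$$

*(a) $(X^+,\cdot)$ is a Bol loop with identity $o$.*

*(b) Suppose $o,o'\in S\subseteq X$, and that for each $p\in P(S)$ the element of $K$ fixing $p$ preserves $S$. Then $S^+$ is a subloop.*

*(c) If the loop has a subloop of order $2^a$, then some 2-subgroup of $\Gamma$ contains at least $2^a$ elements of $K$.*

*Proof.* (a) The map $x\mapsto\kappa_x$ is a bijection $X^+\to K$. We have $o\cdot y=y$ and $x\cdot o=\kappa_xo'=x$. Each left translation $L_x=\kappa_x\tau|_{X^+}$ is bijective. Given $y,z\in X^+$, exactly one element of $K$ maps $\tau y$ to $z$, so $x\cdot y=z$ has a unique solution $x$. Thus we have a loop.

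The conjugate $(\kappa_x\tau)\kappa_y(\tau\kappa_x)$ equals $\kappa_w$ for some $w$, so $L_xL_yL_x=L_w$. Evaluating at $o$ gives $w=x\cdot(y\cdot x)$. This is the Bol identity.

(b) Both $\tau$ and the $\kappa_x$ with $x\in S^+$ preserve $S$. Hence $S^+$ is closed under multiplication. By finiteness it is a subloop.

(c) Let $Q_1$ be a subloop of order $2^a$ and put $I=\{\kappa_x:x\in Q_1\}$. Each element of $I$ interchanges $\tau Q_1$ and $Q_1$. Conversely, an element of $K$ preserving $Q_1\cup\tau Q_1$ maps $o'$ into $Q_1$, so lies in $I$. Therefore $I$ is closed under conjugation by $\langle I\rangle$.

Let $\sigma,\rho\in I$. Each element $(\sigma\rho)^j\sigma$ is conjugate to $\sigma$ or $\rho$, so lies in $K$. If $(\sigma\rho)^j$ fixes a point $x$, then $(\sigma\rho)^j\sigma$ and $\sigma$ both map $\sigma x$ to $x$. Exactness then gives $(\sigma\rho)^j=1$. So $\langle\sigma\rho\rangle$ acts semiregularly on $Q_1$, and $\langle\sigma,\rho\rangle$ is a 2-group.

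The Baer–Suzuki theorem [11, Theorem 3.8.2] states that if any two elements of a conjugacy class of a finite group generate a 2-group, then the class lies in a normal 2-subgroup. Applied to the classes of $\langle I\rangle$ contained in $I$, it shows that $\langle I\rangle$ is a 2-group. ∎

## 3. A gluing lemma

A *bundle* $B$ of rank $n$ over a $\Gamma$-set $Z$ consists of $n$-element sets $B_z^+,B_z^-$ for $z\in Z$, together with an action of $\Gamma$ on their disjoint union such that
$$gB_z^\varepsilon=B_{gz}^{\operatorname{sgn}(g)\varepsilon}.$$
Its *pair space* is the $\Gamma$-set
$$P(B)=\{(z,\{b^+,b^-\}):z\in Z,\ b^\pm\in B_z^\pm\},$$
which projects equivariantly onto $Z$.

A *tower* of height $k\ge1$ consists of:

* a signed group $\Gamma$ and a two-sided $\Gamma$-set $X$;
* the $\Gamma$-set $Z_1=P(X)$ and $\Gamma$-sets $Z_2,\dots,Z_k$, where $Z_j$ is the pair space of a bundle of rank $n_j$ over $Z_{j-1}$;
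* a set $K$ of reflections that is exact on $Z_k$.

A *marking* of the tower consists of a subgroup $H\le\Gamma$, an $H$-invariant set $S\subseteq X$ with $|S^+|=|S^-|>0$, and $H$-invariant sets $W_j\subseteq Z_j$, such that:

* $W_1=P(S)$, and $W_j$ projects bijectively onto $W_{j-1}$ for $j\ge2$;
* for each $w\in W_k$, the element of $K$ fixing $w$ lies in $H$.

To a marked tower we attach three numbers:
$$\iota=\frac{|X^+|}{|S^+|},\qquad \nu=|X^+|\,n_2\cdots n_k,\qquad \mu=\max_\Delta|K\cap\Delta|,$$
where $\Delta$ runs over the 2-subgroups of $\Gamma$.

By Lemma 1, with $o,o'$ chosen in $S$, a marked tower of height 1 gives a Bol loop $Q=X^+$ of order $\nu$ with a subloop $Q_0=S^+$. We have $|Q|/|Q_0|=\iota$, and every subloop of 2-power order has order at most $\mu$.

The next lemma lowers the height. Its proof was suggested by Nagy's construction of Bol loops from exact factorizations [17] and by the masking device of Feige, Kilian and Naor [5].

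**Lemma 2.** *Given a marked tower of height $k\ge2$, put $n=n_2$, $N=|X^+|$ and $s=|S^+|$. There is a marked tower of height $k-1$, with ranks $n_3,\dots,n_k$, whose data satisfy*
$$|\tilde X^+|=Nn\,(n!)^N,\qquad |\tilde S^+|=\frac{s\,(n!)^N}{n^s},\qquad \tilde\mu\le\mu\,[n!]_2^N.$$
*Consequently*
$$\tilde\iota=\iota\,n^{s+1},\qquad \frac{\tilde\mu}{[\tilde\nu]_2}\le\frac{\mu}{[\nu]_2}.$$

*Proof.* Write $Z_2=P(B)$ and $\Omega=\{1,\dots,n\}$. For $x\in X$, let $\varepsilon(x)$ be the sign with $x\in X^{\varepsilon(x)}$.

**Step 1: the new group and set.** Let $M=\operatorname{Sym}(\Omega)^X$ and $\tilde\Gamma=M\rtimes\Gamma$, where $(gmg^{-1})_{gx}=m_x$. Let $\theta:\tilde\Gamma\to\Gamma$ be the projection, and give $\tilde\Gamma$ the sign $\operatorname{sgn}\circ\,\theta$.

Let $\tilde X$ be the set of triples $(x,i,f)$ with $x\in X$ and $i\in\Omega$, where $f=(f_v)$ is a family of bijections
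$$f_v:\Omega\to B_{\{x,v\}}^{\varepsilon(v)}$$
indexed by all $v\in X$ on the side opposite to $x$. The triple is placed on the side $\varepsilon(x)$. Then $|\tilde X^\pm|=Nn(n!)^N$.

For $m\in M$ and $g\in\Gamma$ define
$$m(x,i,f)=\bigl(x,\ m_x(i),\ (f_vm_v^{-1})_v\bigr),$$
$$g(x,i,f)=(gx,\ i,\ {}^gf),\qquad\text{where }({}^gf)_{gv}=g\circ f_v.$$
These are actions of $M$ and $\Gamma$. Applying $m$ and then $g$ has the same effect as applying $g$ and then $gmg^{-1}$. So $\tilde X$ is a two-sided $\tilde\Gamma$-set.

**Step 2: stabilizers of pairs.** Define $\pi:P(\tilde X)\to Z_2$ by
$$\pi\{(x,i,f),(y,j,f')\}=\bigl(\{x,y\},\ \{f'_x(i),\,f_y(j)\}\bigr).$$
By the formulas in Step 1, $\pi$ is $M$-invariant and $\Gamma$-equivariant.

Fix a point of $Z_2$ above $\{x,y\}$. To specify a preimage, we may choose $f$ and $f'$ freely, and then $i$ and $j$ are determined. Together, $f$ and $f'$ contain exactly one bijection for each $v\in X$. The $v$-th factor of $M$ acts regularly on the choices for that bijection. Hence $M$ acts regularly on every fibre of $\pi$. It follows that
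$$\theta:\tilde\Gamma_p\to\Gamma_{\pi(p)}\ \text{ is an isomorphism for every }p\in P(\tilde X).\tag{1}$$

**Step 3: the new tower.** For $2\le j\le k$ put
$$\tilde Z_j=\{(p,z)\in P(\tilde X)\times Z_j: z\text{ projects to }\pi(p)\}.$$
We identify $\tilde Z_2$ with $P(\tilde X)$. For $j\ge3$, the set $\tilde Z_j$ is the pair space of a bundle of rank $n_j$ over $\tilde Z_{j-1}$. Its fibres at $(p,z)$ are the old fibres at $z$, with $\tilde\Gamma$ acting through $\theta$. Thus $\tilde Z_2,\dots,\tilde Z_k$ are the $k-1$ levels of the new tower.

Let $\tilde K$ be the set of involutions in $\theta^{-1}(K)$. It consists of reflections and is closed under conjugation. For $(p,z)\in\tilde Z_k$ we have $\Gamma_z\le\Gamma_{\pi(p)}$. By (1), $\theta$ maps the stabilizer of $(p,z)$ isomorphically onto $\Gamma_z$. Since $\Gamma_z$ contains exactly one element of $K$, the set $\tilde K$ is exact on $\tilde Z_k$.

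**Step 4: the new marking.** For $z\in P(S)$, let $c(z)=(z,\{c_z^+,c_z^-\})$ be the point of $W_2$ above $z$. Since $W_2$ is $H$-invariant, $hc_z^\varepsilon=c_{hz}^{\operatorname{sgn}(h)\varepsilon}$ for $h\in H$.

Let $\tilde S$ consist of the triples $(x,1,f)$ with $x\in S$ and
$$f_v(1)=c_{\{x,v\}}^{\varepsilon(v)}\quad\text{for all }v\in S\text{ on the side opposite to }x.$$
Then $|\tilde S^\pm|=s(n!)^N/n^s$. Put
$$M_S=\{m\in M:m_v(1)=1\text{ for all }v\in S\},\qquad \tilde H=M_S\rtimes H.$$
Both $M_S$ and $H$ preserve $\tilde S$.

If $p\in P(\tilde S)$ lies above $z\in P(S)$, then $\pi(p)=c(z)$. For two such pairs above the same $z$, the bijections indexed by any $v\in S$ agree at 1. So the element of $M$ carrying one pair to the other lies in $M_S$. Applying this to $hp$ and $p$, for $h\in H_z$, gives
$$\theta(\tilde H_p)=H_z.\tag{2}$$

Put $\tilde W_j=\tilde Z_j\cap(P(\tilde S)\times W_j)$. These sets are $\tilde H$-invariant, and each projects bijectively onto $P(\tilde S)$.

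Let $(p,w)\in\tilde W_k$ lie above $z\in P(S)$, and let $\sigma\in K$ fix $w$. Then $\sigma\in H_z$. The element of $\tilde K$ fixing $(p,w)$ is the unique lift of $\sigma$ to $\tilde\Gamma_p$, and by (2) it lies in $\tilde H$. So we have a marking.

**Step 5: 2-subgroups.** Let $\Delta\le\tilde\Gamma$ be a 2-group. Then $\theta(\Delta)$ contains at most $\mu$ elements of $K$.

Fix $\tilde\sigma\in\tilde K\cap\Delta$. Every element of $\tilde K\cap\Delta$ with the same image under $\theta$ has the form $m\tilde\sigma$, with $m\in M\cap\Delta$ and $\tilde\sigma m\tilde\sigma=m^{-1}$. Conjugation by $\tilde\sigma$ interchanges the two factors of
$$M=\operatorname{Sym}(\Omega)^{X^+}\times\operatorname{Sym}(\Omega)^{X^-}.$$
So $m$ is determined by its first component. This component lies in the projection of $M\cap\Delta$, a 2-group of order at most $[n!]_2^N$. Hence $\tilde\mu\le\mu[n!]_2^N$.

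The last two assertions of the lemma follow from these counts, since $\tilde\nu=\nu(n!)^N$. ∎

The ratio $\iota$ is thus multiplied only by powers of the ranks. To disprove the Lagrange property, it suffices to find a marked tower in which 5 divides $|S^+|$ but divides neither $|X^+|$ nor any rank.

## 4. The two ingredients

### 4.1. The Moufang loop of order 120

Let $\mathbb O$ be the split octonion algebra over $\mathbb F_2$, with conjugation $a\mapsto\bar a$, norm $q$, and polar form $\beta(a,b)=q(a+b)+q(a)+q(b)$. We use the standard identities [19, Chapter 1]
$$\bar a(ax)=a(\bar ax)=q(a)x.$$
The form $q$ is hyperbolic of dimension 8, so $\Pi=\{a:q(a)=1\}$ has $2^7-2^3=120$ elements. Under multiplication, $\Pi$ is Paige's simple Moufang loop [14].

Let $Y=Y^+\sqcup Y^-$ consist of two copies of $\Pi$. For $a\in\Pi$ define an involution $\sigma_a$ of $Y$ by
$$\sigma_a(x^+)=(ax)^-,\qquad \sigma_a(x^-)=(\bar ax)^+.$$
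Put $\Sigma=\{\sigma_a:a\in\Pi\}$ and $G=\langle\Sigma\rangle$. Since $\Pi$ is a loop, any $x^+$ and $y^-$ are interchanged by exactly one element of $\Sigma$.

Linearizing $\bar a(ax)=q(a)x$ gives $\bar b(ax)+\bar a(bx)=\beta(a,b)x$. Multiplying on the left by $a\in\Pi$ gives $a(\bar b(ax))=(b+\beta(a,b)a)x$. Hence
$$\sigma_a\sigma_b\sigma_a=\sigma_{b+\beta(a,b)a}\qquad(a,b\in\Pi).\tag{3}$$
In particular, $\Sigma$ is closed under conjugation by $G$.

For $e\subseteq Y$ put $\Sigma_e=\{\sigma\in\Sigma:\sigma e=e\}$ and $d(e)=|\Sigma_e|$. For $g\in G$ we have $\Sigma_{ge}=g\Sigma_eg^{-1}$, so $d(ge)=d(e)$.

**Lemma 3.** *Suppose $|e\cap Y^+|$ is odd. Then $d(e)\in\{0,1,3\}$. If $d(e)=3$, then for all $\rho,\rho'\in\Sigma_e$ there is exactly one $\sigma\in\Sigma_e$ with $\sigma\rho\sigma=\rho'$.*

*Proof.* Let $\sigma_a,\sigma_b\in\Sigma_e$ be distinct. The product $\sigma_a\sigma_b$ preserves $e\cap Y^+$ and has no fixed point there. As this set has odd size, $(\sigma_a\sigma_b)^2\ne1$. By (3), $\beta(a,b)=1$ and $\sigma_{a+b}\in\Sigma_e$.

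A fourth element $\sigma_c\in\Sigma_e$ would satisfy $\beta(c,a)=\beta(c,b)=\beta(c,a+b)=1$, contradicting bilinearity. Finally, by (3), conjugation by each of $\sigma_a,\sigma_b,\sigma_{a+b}$ fixes that element and interchanges the other two. ∎

### 4.2. The Bol loop of exponent two and order 96

We use the following theorem of Nagy [18], found independently by Baumeister and Stein [2]:

> *There is a Bol loop $T$ of order 96 in which $tt=1$ for every $t$.*

They work with right Bol loops, so we take the opposite loop.

Let $\Lambda$ be the set of left translations of $T$, and put $D=\langle\Lambda\rangle$. The Bol identity gives $L_t^2=L_{tt}=1$ and $L_tL_{t'}L_t=L_{t(t't)}$. Therefore:

* $1\in\Lambda$, and $\Lambda\setminus\{1\}$ is a set of involutions closed under conjugation by $D$;
* for all $t,t'\in T$, exactly one element of $\Lambda$ maps $t$ to $t'$.

## 5. The tower

We construct a marked tower of height 3 with
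$$|X^+|=2^{238},\qquad n_2=32,\qquad n_3=96,\qquad |S^+|=120.$$

### 5.1. The first level

Regard the subsets of $Y$ as an $\mathbb F_2$-vector space under symmetric difference. The *type* of $v\subseteq Y$ is $(|v\cap Y^+|,|v\cap Y^-|)$ modulo 2. Let
$$V,\qquad X^+,\qquad X^-,\qquad E$$
be the sets of subsets of type $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, respectively. Each has $2^{238}$ elements.

Let $A=(V\cup E)\rtimes G$. Its element $[v,g]$ acts on $X=X^+\sqcup X^-$ by $x\mapsto gx+v$. We call $g$ the *linear part*. Every element of $A$ preserves or interchanges $X^+$ and $X^-$, and this defines its sign.

We need two families of reflections in $A$.

* The translations $t_e=[e,1]$ for $e\in E$. Conjugation by $[v,g]$ sends $t_e$ to $t_{ge}$.
* The set $R=\{[v,\sigma]:\sigma\in\Sigma,\ v\in V,\ \sigma v=v\}$. This is the set of all reflections with linear part in $\Sigma$, so it is closed under conjugation.

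Let $z=\{x,y\}\in Z_1=P(X)$, and put $e=e(z)=x+y\in E$. Note that $e([v,g]z)=g\,e(z)$. Among the translations $t_{e'}$, only $t_e$ fixes $z$.

For $\sigma\in\Sigma$, the element $[v,\sigma]$ maps $x$ to $y$ exactly when $v=\sigma x+y$. This $v$ lies in $V$, and $v+\sigma v=e+\sigma e$. Hence the elements of $R$ fixing $z$ are precisely
$$r_{z,\sigma}=[\sigma x+y,\ \sigma]\qquad(\sigma\in\Sigma_e).\tag{4}$$

### 5.2. The group and the reflections

Let $U=\mathbb F_2^5$ and
$$\Gamma=A\times D\times U\times U.$$
The sign of $\Gamma$ and its action on $X$ come from the factor $A$. Let $K$ consist of the following elements, where $e$ runs over $E$:

| Elements | Conditions |
|---|---|
| $(r,1,u,0)$ | $r\in R,\ u\in U$ |
| $(t_e,\lambda,u,0)$ | $d(e)=0,\ \lambda\in\Lambda,\ u\in U$ |
| $(t_e,\lambda,u,0)$ | $d(e)=1,\ \lambda\in\Lambda\setminus\{1\},\ u\in U$ |
| $(t_e,\lambda,0,u)$ | $d(e)=3,\ \lambda\in\Lambda,\ u\in U\setminus\{0\}$ |

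All these elements are reflections, and each row is closed under conjugation by $\Gamma$.

Below, $\gamma=([v,g],\delta,u_1,u_2)$ denotes a general element of $\Gamma$. To define a bundle, we give its fibres and the map by which $\gamma$ sends the fibre at $(z,\varepsilon)$ to the fibre at $(\gamma z,\operatorname{sgn}(\gamma)\varepsilon)$.

### 5.3. The second level

Define a bundle $B$ of rank 32 over $Z_1$. Each fibre $B_z^\pm$ is a copy of $U$, and $\gamma$ acts by
$$w\mapsto\begin{cases}w+u_1&\text{if }d(e(z))\le1,\\ w+u_2&\text{if }d(e(z))=3.\end{cases}$$
This is an action because $d(e(z))$ is constant on $\Gamma$-orbits. Put $Z_2=P(B)$.

To a point $\zeta=(z,\{w^+,w^-\})\in Z_2$ attach
$$e=e(z),\qquad d=d(e),\qquad c=w^++w^-\in U.$$
Both $d$ and $c$ are constant on $\Gamma$-orbits. A reflection $\gamma$ that fixes $z$ fixes $\zeta$ if and only if
$$u_1=c\ \ (\text{when }d\le1),\qquad u_2=c\ \ (\text{when }d=3).\tag{5}$$
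Call $\zeta$ *special* if $d=3$ and $c=0$. The set of special points is $\Gamma$-invariant.

### 5.4. The third level

Define a bundle $C$ over $Z_2$ as follows.

* If $\zeta$ is not special, the fibres $C_\zeta^\pm$ are copies of $T$, and $\gamma$ acts by $t\mapsto\delta t$.
* If $\zeta$ is special, the fibres $C_\zeta^\pm$ are copies of $\Sigma_e\times U$, and $\gamma$ acts by $(\rho,w)\mapsto(g\rho g^{-1},\,w+u_1)$.

Since $|T|=96=3\cdot32$, the bundle has rank 96. Put $Z_3=P(C)$.

**Lemma 4.** *$K$ is exact on $Z_3$.*

*Proof.* Fix $\zeta\in Z_2$, with $z,e,d,c$ as above. We must show that for all $b^+\in C_\zeta^+$ and $b^-\in C_\zeta^-$, exactly one element of $K\cap\Gamma_\zeta$ maps $b^+$ to $b^-$. By Lemma 3 there are four cases. In each, we read off $K\cap\Gamma_\zeta$ from (4), (5) and the table.

*Case $d=0$.* The elements are $(t_e,\lambda,c,0)$ with $\lambda\in\Lambda$. They induce each map in $\Lambda$ exactly once.

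*Case $d=1$.* Write $\Sigma_e=\{\sigma\}$. The elements are $(t_e,\lambda,c,0)$ with $\lambda\in\Lambda\setminus\{1\}$, together with $(r_{z,\sigma},1,c,0)$. The last one induces the identity map of $T$. So again each map in $\Lambda$ is induced exactly once.

*Case $d=3$, $c\ne0$.* Elements of the first row have $u_2=0$, so they do not fix $\zeta$. The elements are $(t_e,\lambda,0,c)$ with $\lambda\in\Lambda$. They induce each map in $\Lambda$ exactly once.

In these three cases the claim follows from §4.2.

*Case $d=3$, $c=0$.* Elements of the last row have $u_2\ne0$, so they do not fix $\zeta$. The elements are $(r_{z,\sigma},1,u,0)$ with $\sigma\in\Sigma_e$ and $u\in U$. They induce the maps
$$(\rho,w)\mapsto(\sigma\rho\sigma,\,w+u)$$
on $\Sigma_e\times U$. The claim follows from Lemma 3. ∎

### 5.5. The marking

Let $S\subseteq X$ be the set of one-element subsets of $Y$, so $|S^\pm|=120$. Put
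$$H=\{([0,g],1,0,0):g\in G\}.$$
Let $W_1=P(S)$. Let $W_2$ consist of the points above $W_1$ with $w^+=w^-=0$.

If $z\in W_1$, then $e(z)$ consists of one point of $Y^+$ and one point of $Y^-$. Exactly one $\sigma\in\Sigma$ interchanges them. So $d(e(z))=1$ and $r_{z,\sigma}=[0,\sigma]$. In particular, no point of $W_2$ is special.

Let $W_3$ consist of the points above $W_2$ whose two entries in $T$ both equal the identity of $T$. The sets $S,W_1,W_2,W_3$ are $H$-invariant, and the projections $W_3\to W_2\to W_1$ are bijective.

The point of $W_3$ above $z$ is fixed by $([0,\sigma],1,0,0)$, which lies in $K\cap H$. Thus we have a marking.

## 6. Proofs of the theorems

**Proof of Theorem A.** Apply Lemma 2 twice to the marked tower of Section 5. The first application has $n=32$ and $s=120$. The second has $n=96$ and $s=m$, where
$$m=\frac{120\cdot(32!)^{2^{238}}}{32^{120}}.$$
The result is a marked tower of height 1. By Lemma 1 it gives a Bol loop $Q$ and a subloop $Q_0$ with
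$$\frac{|Q|}{|Q_0|}=\frac{2^{238}}{120}\cdot32^{121}\cdot96^{m+1}=\frac{2^{845}\cdot96^m}{5}.$$
This is not an integer. ∎

**Proof of Theorem B.** The tower of Section 5 has $\nu=2^{238}\cdot32\cdot96$, so $[\nu]_2=2^{248}$. By Lemma 2 and Lemma 1(c), it suffices to prove that $\mu<2^{248}$ for this tower. Let $\Delta\le\Gamma$ be a 2-group.

The image of $\Delta$ in $G$ has an orbit of length at most 16 on $Y$, since $32\nmid240$. If the image meets $\Sigma$, this orbit is equally divided between $Y^+$ and $Y^-$. Distinct elements of $\Sigma$ send a given point to distinct points. So the image contains at most 8 elements of $\Sigma$.

Similarly, the image of $\Delta$ in $D$ has an orbit of length at most 32 on $T$. So it contains at most 32 elements of $\Lambda$, one of which is the identity.

Each $\sigma\in\Sigma$ fixes exactly $2^{119}$ elements of $V$ and $2^{119}$ elements of $E$, because a $\sigma$-invariant subset of $Y$ is freely determined by its intersection with $Y^+$. Let $a_i$ be the number of $e\in E$ with $d(e)=i$. Then
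$$a_0+a_1+a_3=2^{238},\qquad a_1+3a_3=120\cdot2^{119}.$$
In particular, $a_1+a_3\ge40\cdot2^{119}$.

Counting row by row in the table defining $K$, we obtain
$$\begin{aligned}|K\cap\Delta|&\le 8\cdot2^{119}\cdot32+32\cdot32\,a_0+31\cdot32\,a_1+32\cdot31\,a_3\\&=2^{248}+32\,\bigl(8\cdot2^{119}-a_1-a_3\bigr)\\&<2^{248}.\end{aligned}$$
This proves the theorem. ∎

**Remark.** The example is very large, and we have not tried to minimize it. We do not know the smallest order of a Bol loop without the Lagrange property.

## References

1. R. Baer, *Nets and groups*, Trans. Amer. Math. Soc. 46 (1939), 110–141.
2. B. Baumeister and A. Stein, *Self-invariant 1-factorizations of complete graphs and finite Bol loops of exponent 2*, Beiträge Algebra Geom. 51 (2010), 117–135.
3. B. Baumeister and A. Stein, *The finite Bruck loops*, J. Algebra 330 (2011), 206–220; arXiv:0908.2597.
4. O. Chein, M. K. Kinyon, A. Rajah and P. Vojtěchovský, *Loops and the Lagrange property*, Results Math. 43 (2003), 74–78; arXiv:math/0205141.
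5. U. Feige, J. Kilian and M. Naor, *A minimal model for secure computation*, Proc. 26th ACM STOC (1994), 554–563.
6. T. Foguel and M. Kinyon, *Uniquely 2-divisible Bol loops*, arXiv:0910.2429.
7. T. Foguel, M. K. Kinyon and J. D. Phillips, *On twisted subgroups and Bol loops of odd order*, Rocky Mountain J. Math. 36 (2006), 183–212; arXiv:math/0208231.
8. M. Funk and P. T. Nagy, *On collineation groups generated by Bol reflections*, J. Geom. 48 (1993), 63–78.
9. S. M. Gagola III and J. I. Hall, *Lagrange's theorem for Moufang loops*, Acta Sci. Math. (Szeged) 71 (2005), 45–64.
10. G. Glauberman, *On loops of odd order I, II*, J. Algebra 1 (1964), 374–396, and 8 (1968), 393–414.
11. D. Gorenstein, *Finite Groups*, Harper & Row, 1968.
12. A. N. Grishkov and A. V. Zavarnitsine, *Lagrange's theorem for Moufang loops*, Math. Proc. Cambridge Philos. Soc. 139 (2005), 41–57.
13. A. N. Grishkov and A. V. Zavarnitsine, *Sylow's theorem for Moufang loops*, J. Algebra 321 (2009), 1813–1825; arXiv:0709.2696.
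14. L. J. Paige, *A class of simple Moufang loops*, Proc. Amer. Math. Soc. 7 (1956), 471–482.
15. M. K. Kinyon, K. Kunen and J. D. Phillips, *A generalization of Moufang and Steiner loops*, Algebra Universalis 48 (2002), 81–101.
16. M. Kinyon, K. Pula and P. Vojtěchovský, *Incidence properties of cosets in loops*, arXiv:1108.3656.
17. G. P. Nagy, *A class of simple proper Bol loops*, Manuscripta Math. 127 (2008), 81–88; arXiv:math/0703919.
18. G. P. Nagy, *A class of finite simple Bol loops of exponent 2*, Trans. Amer. Math. Soc. 361 (2009), 5331–5343; arXiv:0709.4544.
19. T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.
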